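# The homeomorphism problem for spherical space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of deciding whether two triangulated spherical space forms are homeomorphic. We give a zero-error randomized algorithm that computes the parameters of a lens space of any dimension in expected polynomial time. It extends to a homeomorphism test for all space forms with solvable fundamental group, and hence for all space forms of dimension $m\not\equiv3\pmod 4$. Solvability cannot be dropped. In every dimension $m\equiv 3\pmod 4$ with $m\ge 899$ we exhibit two fixed space forms whose triangulations cannot be told apart in randomized polynomial time unless $\mathsf{NP}=\mathsf{RP}$.

## 1. Introduction

This paper asks how much computation is needed to tell two spherical space forms apart. A *spherical space form* is a quotient $S^m/G$, where $G\subset O(m+1)$ is finite and acts freely. The basic examples are the lens spaces $L(n;q_1,\dots,q_d)$. Here a generator of $\mathbb Z/n$ acts on $\mathbb C^d$ with eigenvalues $\zeta^{q_i}$, where $\zeta=e^{2\pi i/n}$.

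Space forms are classified by torsion, following Reidemeister, Franz and de Rham (see [Mil66]). This does not give an efficient algorithm. The order of the fundamental group can be exponential in the size of a triangulation [Kup18, Proposition 2.1], and then one cannot compute directly in the group ring. Kuperberg [Kup18] overcame this for three-dimensional lens spaces by evaluating the torsion numerically. To our knowledge, no polynomial algorithm and no hardness result was known for space forms in any odd dimension above three.

### 1.1. Main results

An input is a finite simplicial complex with all its simplices listed. It is *promised* to be homeomorphic to a space form of the stated kind. Homeomorphisms need not preserve orientation. A *Las Vegas algorithm* is a randomized algorithm which, on every such input, always answers correctly and runs in expected polynomial time.

**Theorem 1.1.**

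1. *There is a Las Vegas algorithm which, given a complex $K$ homeomorphic to a lens space of dimension at least three, finds $n,q_1,\dots,q_d$ with $K\cong L(n;q_1,\dots,q_d)$.*
2. *There is a Las Vegas algorithm which decides whether two spherical space forms with solvable fundamental groups are homeomorphic. This covers all space forms of dimension $m\not\equiv3\pmod4$.*
3. *Let $m\equiv3\pmod4$ and $m\ge899$. There are non-homeomorphic $m$-dimensional spherical space forms $X,X'$ with fundamental group $SL(2,5)\times\mathbb Z/1199$ and the following property. If a bounded-error randomized polynomial time algorithm distinguishes triangulations of $X$ from triangulations of $X'$, then $\mathsf{NP}=\mathsf{RP}$.*

In parts 1 and 2 the polynomial does not depend on the dimension. Assuming $\mathsf{NP}\ne\mathsf{RP}$, the theorem decides the question in all large dimensions: the problem is solvable in randomized polynomial time exactly when $m\not\equiv3\pmod4$. We do not settle the non-solvable case below dimension $899$.

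### 1.2. Plan of the paper

Section 2 collects background. Section 3 treats lens spaces by reading their parameters from the Fourier coefficients of the logarithm of the torsion. Section 4 reduces the solvable case to lens spaces. In Section 5 we construct $X$ and $X'$, together with a surgery from one to the other that has no effect once $SL(2,5)$ is killed. In Section 6 we glue a manifold from pieces indexed by a Boolean formula, so that the solution of the formula decides whether this surgery takes effect. Sections 7 and 8 discuss related work and remaining questions.

## 2. Review of space forms and torsion

### 2.1. Groups acting freely on spheres

Let $G\subset O(m+1)$ be finite and act freely on $S^m$. We use three classical facts ([Wol11, Chapters 5 and 6], [Pas68, Theorem 18.2]).

- **(G1)** Abelian subgroups of $G$ are cyclic. Sylow subgroups of $G$ are cyclic or generalized quaternion.
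- **(G2)** A finite group whose Sylow subgroups are all cyclic has cyclic commutator subgroup and cyclic abelianization.
- **(G3)** If $G$ is solvable, it has a normal subgroup $H$, all of whose Sylow subgroups are cyclic, such that $G/H$ embeds in $S_4$.

A quaternion subgroup of order eight makes $\mathbb R^{m+1}$ a quaternionic vector space. So $G$ is solvable when $m\not\equiv3\pmod 4$.

If $m$ is even, the only space forms are $S^m$ and $\mathbb{RP}^m$, which homology distinguishes. The case $m=1$ is trivial. From now on $m=2d-1\ge3$.

### 2.2. Reidemeister torsion

Suppose $K\cong L(n;q_1,\dots,q_d)$. Let $x\in C^1(K;\mathbb Z/n)$ be a cocycle taking the value $1$ on the generator with eigenvalues $\zeta^{q_i}$, and put $a_i=q_i^{-1}\in\mathbb Z/n$. Order the vertices. For $j\in\mathbb Z/n$ the twisted boundary operator is
$$\partial[v_0\dots v_k]=\zeta^{jx(v_0v_1)}[v_1\dots v_k]+\sum_{i\ge1}(-1)^i[v_0\dots\widehat{v_i}\dots v_k].$$
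Let $\delta_k(j)$ be the determinant of $\partial^*\partial+\partial\partial^*$ in degree $k$. For $j\neq0$ the complex is acyclic, so $\delta_k(j)>0$, and
$$\prod_{k}\delta_k(j)^{(-1)^{k+1}k}=\prod_{i=1}^d|1-\zeta^{ja_i}|^2. \tag{1}$$
Indeed, the left side is the squared modulus of the torsion [RS71, Proposition 1.7]. It is a topological invariant by [Cha74], and the right side is its value on the standard cell structure [Mil66, §12].

We also use de Rham's theorem ([Mil66, §12], combined with [Cha74]). It says that two space forms are homeomorphic if and only if some isomorphism of their groups makes their real representations equivalent.

### 2.3. Linear algebra

Determinants over $\mathbb Q(i)$, and Smith normal forms with their multipliers, are computable in polynomial time [Edm67, KB79]. So we can compute $H_1(K)$ with explicit cycles and cocycles, and we can solve linear congruences. In particular $\log n$ is polynomially bounded in the number $N$ of simplices. Clearly $d\le N$.

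## 3. Lens spaces

Assume $n\ge2$. For $b\in\mathbb Z/n$ let $|b|$ be the least absolute value of a representative. Define
$$\ell(j)=-\log|1-\zeta^j|^2\quad(j\ne0),\qquad \ell(0)=2\log n,\qquad F(j)=\sum_{i=1}^d\ell(ja_i).$$
We first recover the $\pm a_i$ from a few values of $F$. Then we obtain those values from $K$.

### 3.1. Fourier coefficients of the torsion

For $1\le b\le n$ put
$$h(b)=\sum_{r\ge0}\Big(\frac1{b+rn}-\frac1{n+rn}\Big).$$
Then $h(b)\ge0$ and $1/b-1/n\le h(b)\le1/b$. The sum $\sum_bh(b)\zeta^{jb}$ equals $-\log(1-\zeta^j)$ for $j\ne0$ and $\log n$ for $j=0$. Regard $h$ as a function on $\mathbb Z/n$ and put $w(b)=h(b)+h(-b)\ge 0$. Then
$$\ell(j)=\sum_bw(b)\zeta^{jb},\qquad\sum_bw(b)=2\log n,\qquad\Big|w(b)-\frac1{|b|}\Big|\le\frac2n\quad(b\ne0).\tag{2}$$

Thus $F$ has Fourier peaks at the $\pm a_i$, and smaller peaks at their multiples. We remove the latter by truncated Möbius inversion. Put $\kappa=(60d)^2$ and
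$$\Phi(j)=\sum_{k\le\kappa,\ (k,n)=1}\frac{\mu(k)}kF(kj)=\sum_b\nu(b)\zeta^{jb}.$$
The coefficients $\nu(b)$ are real, and (2) gives $\sum_b|\nu(b)|\le2d(1+\log\kappa)\log n$.

**Lemma 3.1.** *If $n>2\kappa^2$ and $b$ is a unit, then $\nu(b)$ is within $1/10$ of $\#\{i:a_i=\pm b\}$.*

*Proof.* We have $\nu(b)=\sum_iv(b/a_i)$, where $v(r)=\sum_k\mu(k)w(r/k)/k$ with $k$ as above. Let $r$ be a unit and put $l_k=|r/k|$.

Replacing $w(r/k)$ by $1/l_k$ changes $v(r)$ by at most $(1+\log\kappa)/\kappa\le2/\sqrt\kappa$. The terms with $l_k>\kappa$ contribute at most the same amount.

If $l_k\le\kappa$, then $kl_k\equiv\pm r$ and $kl_k<n/2$, so $kl_k=|r|$. Conversely, every factorization $|r|=kl$ with $k,l\le\kappa$ arises in this way. The remaining terms therefore sum to
$$\frac1{|r|}\sum_{kl=|r|,\ k,l\le\kappa}\mu(k).$$
This is $1$ if $|r|=1$, and $0$ if $1<|r|\le\kappa$. Otherwise its absolute value is at most $2/\sqrt\kappa$, because $|r|$ has at most $2\sqrt{|r|}$ divisors. The total error for each $i$ is at most $6/\sqrt\kappa=1/(10d)$. ∎

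### 3.2. Finding the large coefficients

The next lemma is a deterministic sparse Fourier algorithm of the kind given by Akavia [Aka10] and Iwen [Iwe10]. We include a proof of the form we need. It uses inverses of small primes, as in [AIKPS90].

**Lemma 3.2.** *Let $\Phi(j)=\sum_b\nu(b)\zeta^{jb}$ with $\nu$ real and $\sum|\nu(b)|\le B$, where $B$ is a positive integer. In time polynomial in $B$ and $\log n$ one can compute a list containing every $b$ with $\nu(b)\ge1/2$, and approximate $\nu$ on this list within $1/10$. The algorithm needs the values of $\Phi$ only within $1/200$, on a set that depends only on $n$ and $B$.*

*Proof.* Write $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance to $\mathbb Z$. Let $\mathcal P$ consist of the first $\lceil100B\log_2n\rceil$ primes not dividing $n$. Its largest element $p_*$ is polynomially bounded. For $p\in\mathcal P$ let $\bar p$ be its inverse modulo $n$.

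For $c\ne0$ we have
$$\|\bar pc/n\|\ge1/(2p)\quad\text{unless $p$ divides $|c|$.}\tag{3}$$
Indeed, if $\bar pc$ has a representative $c'$ with $|c'|<n/(2p)$, then $p|c'|=|c|$.

Put $R=200p_*B$, $T=400RB$ and $\Psi(\theta)=R^{-1}\sum_{0\le r<R}e(r\theta)$. Then
$$|\Psi(\theta)|\le\min\big(1,1/(2R\|\theta\|)\big),\qquad|\Psi(\theta)-1|\le2\pi R\|\theta\|.$$
Let $s$ be $0$ or one of the numbers $2^i$ with $0\le i\le\lceil\log_2n\rceil$. For all $p\in\mathcal P$ and $y\in T^{-1}\mathbb Z/\mathbb Z$, compute a number $S(p,y,s)$ within $1/100$ of
$$\frac1R\sum_{0\le r<R}e(-ry)\Phi(r\bar p+s)=\sum_c\nu(c)\zeta^{sc}\Psi(\bar pc/n-y).$$

Fix $b$, and let $y_p$ be a grid point nearest to $\bar pb/n$. The term $c=b$ is within $1/100$ of $\nu(b)\zeta^{sb}$. By (3), the terms with $p\nmid|c-b|$ contribute at most $2p_*B/R=1/100$. Hence
$$|S(p,y_p,s)-\nu(b)\zeta^{sb}|\le\tfrac3{100}+E_p,\qquad E_p=\sum_{c\ne b,\ p\mid\,|c-b|}|\nu(c)|.$$
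Each $|c-b|$ has at most $\log_2n$ prime factors, so the average of $E_p$ over $\mathcal P$ is at most $1/100$. Averaging $S(p,y_p,0)$ therefore estimates any given $\nu(b)$ within $4/100$.

Suppose $\nu(b)\ge1/2$, and choose $p$ with $E_p\le1/100$. The argument of $S(p,y_p,2^i)$ gives $2^ib/n$ modulo $1$ within $1/50$. Start from the largest $i$ and halve repeatedly. At each step choose, of the two halves modulo $1$, the one nearer to the next estimate. The error halves each time, so rounding at the end gives $b$. Running this procedure for all pairs $(p,y)$ produces the list. ∎

**Proposition 3.3.** *Given $n$ and $d$, one can compute $J\subset\mathbb Z/n\setminus\{0\}$ and $0<\varepsilon<1$ such that the multiset $\{\pm a_i\}$ can be computed from $\varepsilon$-approximations to $F$ on $J$. The running times, $|J|$ and $1/\varepsilon$ are polynomial in $d$ and $\log n$.*

*Proof.* If $n>2\kappa^2$, apply Lemma 3.2, discard the non-units from the list, and round the estimates. By Lemma 3.1 this gives all the multiplicities.

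Otherwise $n$ is polynomial in $d$, and we take $J=\mathbb Z/n\setminus\{0\}$. Let $\chi$ be an even primitive Dirichlet character of conductor $f>1$ dividing $n$. Then
$$\sum_{j\in(\mathbb Z/f)^\times}\bar\chi(j)F(jn/f)=\Big(\sum_i\chi(a_i)\Big)\sum_{j\in(\mathbb Z/f)^\times}\bar\chi(j)\ell(jn/f).$$
The last sum has modulus $2\sqrt f\,|L(1,\chi)|$, which is bounded below by a positive absolute constant [Dav00, Chapters 6, 9 and 14]. So we obtain $\sum_i\chi(a_i)$ to any inverse polynomial accuracy. For the trivial character this sum is $d$. Fourier inversion on $(\mathbb Z/n)^\times/\pm1$ and rounding give the multiplicities. ∎

### 3.3. Evaluating the torsion

Formula (1) expresses $F$ through a quotient of determinants. The quotient has moderate size, but the individual determinants might be extremely small. We avoid this by passing to a random Galois conjugate, a device from identity testing [CK00, BPSW21] that is also mentioned in [Kup18].

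**Lemma 3.4.** *Put $L_0=N\log_2(2N^2)$. Let $j\ne0$ and $L>0$, and let $u$ be a uniformly random unit modulo $n$. Then $\delta_k(uj)<2^{-L}$ with probability at most $L_0/L$.*

*Proof.* Since $\|\partial\|\le N$, we have $0<\delta_k(uj)\le2^{L_0}$. The product of these numbers over all $u$ is the norm of the nonzero algebraic integer $\delta_k(j)\in\mathbb Z[\zeta]$, so it is at least $1$. Thus $L_0-\log_2\delta_k(uj)$ is nonnegative and has mean at most $L_0$. Apply Markov's inequality. ∎

*Proof of Theorem 1.1(1).* Compute $n$ and a cocycle $x$ inducing $H_1(K)\cong\mathbb Z/n$. If $n=1$ we are done. Otherwise take $J,\varepsilon$ from Proposition 3.3 and put $L=\lceil4d|J|L_0\rceil$.

Choose a random unit $u$ by rejection sampling, which takes $O(\log n)$ trials on average. For all $k$ and all $j\in J$, compute $\delta_k(uj)$ with absolute error at most $2^{-L}\varepsilon/(100d^2)$. To do so, round the matrix entries to polynomially many bits and take an exact determinant.

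If some computed value is below $2^{-L-1}$, start again with a new $u$. By Lemma 3.4 this happens with probability at most $1/2$. Otherwise (1) gives every $F(uj)$ within $\varepsilon$, with certainty. Proposition 3.3 then yields $\{\pm ua_i\}$, and hence $\{\pm q_i\}$. ∎

## 4. Solvable fundamental groups

### 4.1. A cyclic subgroup of small index

Let $G$ be solvable and act freely and orthogonally on $S^{2d-1}$. Put $D=48d$ and define characteristic subgroups by $G_0=G$ and $G_{i+1}=[G_i,G_i]G_i^D$.

**Lemma 4.1.** *Every subgroup of $G$ is generated by four elements. The subgroup $Z=G_4$ is cyclic, of index at most $D^{16}$.*

*Proof.* Subgroups of $S_4$ are generated by two elements. So the first claim follows from (G2) and (G3), and it implies the bound on the index.

Take $H$ as in (G3), and let $A$ be the centralizer of $[H,H]$ in $H$. It is normal in $G$. It is a central extension of a cyclic group, hence abelian, hence cyclic. It is also its own centralizer in $H$.

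The characters of $A$ that occur in $\mathbb R^{2d}\otimes\mathbb C$ are faithful. Therefore the cyclic group $H/A$ permutes the eigenspaces of $A$ freely, and $|H/A|$ divides $2d$. So $G/A$ has order dividing $D$ and derived length at most four. This gives $G_4\subset A$. ∎

Let $K\cong S^{2d-1}/G$, and put $Q=G/Z$ and $z=|Z|$. Four successive homology computations construct the cover of $K$ with fundamental group $Z$. It has polynomial size.

Choose a generator $c$ of $Z$, and edge loops $s_q$ representing the elements $q\in Q$, with $s_1=1$. Computing in the first homology of the cover gives the tables
$$s_qcs_q^{-1}=c^{u(q)},\qquad s_qs_r=c^{f(q,r)}s_{qr}.$$

For a cyclic subgroup $B\supset Z$, let $\Omega_B$ be the multiset of $2d$ characters $B\to\mathbb Q/\mathbb Z$ occurring in $\mathbb R^{2d}\otimes\mathbb C$. There are at most $|Q|$ such subgroups, namely the groups $\langle Z,s_q\rangle$ with $u(q)=1$. The corresponding covers are lens spaces of polynomial size. So Section 3 computes each $\Omega_B$, as the multiset of cocycles $\pm q_ix/|B|$.

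### 4.2. Comparing two space forms

*Proof of Theorem 1.1(2).* Let $K'$ be a second input of the same dimension, and mark its data with primes. We claim that $K\cong K'$ if and only if some isomorphism $\phi:G\to G'$ carries each $\Omega_B$ to $\Omega'_{\phi(B)}$. Note that $\phi(Z)=Z'$ automatically.

Necessity is de Rham's theorem. For sufficiency, an element outside the centralizer $C_G(Z)$ moves every eigenspace of $Z$, so it has trace zero. An element of $C_G(Z)$ lies in some $B$. Hence $\phi$ matches the characters of the two representations, which proves the claim.

It remains to search for $\phi$. We may assume $z=z'$. Enumerate the isomorphisms $\psi:Q\to Q'$ with $u'\circ\psi=u$. By Lemma 4.1 there are at most $|Q|^4$. An isomorphism over $\psi$ has the form $\phi(c)=c'^{\,v}$ and $\phi(s_q)=c'^{\,y_q}s'_{\psi q}$, where $v$ is a unit and
$$y_q+u(q)y_r+f'(\psi q,\psi r)=vf(q,r)+y_{qr}\pmod z.\tag{4}$$

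The restriction $\phi|_B$ is determined by the image of one member of $\Omega_B$, because these characters are faithful. This leaves at most $2d$ computable candidates for $v$, and at most $2d$ for each $y_q$ with $u(q)=1$.

Fix four generators of $C_G(Z)/Z$. Try all choices of $v$ and of $y_q$ on these generators; there are at most $(2d)^5$. For each choice solve the linear system (4). All its solutions agree on $C_G(Z)$, so it suffices to test the condition on the $\Omega_B$ for one solution. ∎

## 5. Two icosahedral space forms

From now on $m=4r-1$ is fixed, with $r\ge225$.

### 5.1. Traces of surgeries

Let $X$ be a closed connected oriented PL $m$-manifold with fundamental group $\pi$. A *trace* on $X$ is a normal cobordism $T$ from $\mathrm{id}_X$ to a homotopy equivalence $X_1\to X$, obtained from $X\times[0,1]$ by attaching $2r$-handles.

The handles give a basis of the surgery kernel $H_{2r}(T,X;\mathbb Z\pi)$. This kernel carries a nonsingular quadratic form $\theta(T)$. The intersection matrix compares the cores with the cocores, so it represents the Whitehead torsion of $X_1\to X$, up to sign and conjugation. We call a based form *simple* if its matrix is trivial in $\mathrm{Wh}(\pi)$.

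**Lemma 5.1.**

- (a) *Every homotopy equivalence that is normally cobordant to $\mathrm{id}_X$ is the end of a trace. This also holds in the smooth category.*
- (b) *If $\theta(T)$ is simple and its class in $L^s_{4r}(\mathbb Z\pi)$ comes from $L_{4r}(\mathbb Z)$, then $X_1\cong X$.*
- (c) *Two traces with the same based form have homeomorphic ends.*

*Proof.* (a) By interior surgery, make the normal map $2r$-connected with free kernel [Wal99, §§1, 2, 5]. Handle trading leaves only handles of indices $2r$ and $2r+1$. Their boundary map is split injective with free cokernel, so it consists of the first columns of an invertible matrix $U$.

Take connected sums with copies of $S^{2r}\times S^{2r}$. Since $U\oplus U^{-1}$ is a product of elementary matrices, handle slides now turn the boundary map into a coordinate inclusion. Then cancel the $(2r+1)$-handles.

(b) Connected sums with PL Milnor manifolds kill the surgery obstruction. Surgery then produces an $s$-cobordism.

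(c) Let $T_1,T_2$ have form $\theta$, with basis $(e_i)$ and dual basis $(e_i^*)$. Then $(-T_1)\cup_XT_2$ is a trace on the end of $T_1$. Its form is $(-\theta)\oplus\theta$, with basis $(e_i^*,0),(0,e_i)$ up to signs.

A unitriangular change gives the basis $(e_i^*,0),(e_i,e_i)$. The vectors $(e_i,e_i)$ span a Lagrangian, and they pair with the $(e_i^*,0)$ by minus the identity matrix. So the form is simple and represents zero [Wal99, Lemma 5.3]. Apply (b). ∎

### 5.2. The representations

Let $I=SL(2,5)$, $C=\mathbb Z/1199$ and $G=I\times C$. Note that $1199=11\cdot109$. Let $\mathrm{pr}:G\to C$ be the projection and $\xi$ a faithful character of $C$.

The group $I$ has two irreducible complex representations of dimension two, $\sigma$ and $\sigma^\alpha$. They are exchanged by an outer automorphism $\alpha$. For a representation $V$ of $G$, write $V^\alpha$ for its twist by $\alpha\times\mathrm{id}$.

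Write $r=216+5j+2k$ with $j\in\{1,2\}$ and $k\ge0$. Let $B_c$ be the sum of $\sigma\otimes\xi^a$ over the $108$ units $a$ modulo $1199$ with $a\equiv c\pmod{11}$. Put
$$V_1=j\bigoplus_{a=1}^5\sigma\otimes\xi^a\ \oplus\ k\,(\sigma\oplus\sigma^\alpha)\otimes\xi,\qquad V_2=B_1\oplus B_2^\alpha,$$
$$V=V_1\oplus V_2,\qquad V'=V_1\oplus V_2^\alpha.$$
Both $V$ and $V'$ have real dimension $4r$. Since $|I|$ and $|C|$ are coprime, $G$ acts freely on their unit spheres. Let $X=S(V)/G$ and $X'=S(V')/G$, with the complex orientations.

**Lemma 5.2.** *$X$ and $X'$ are not homeomorphic.*

*Proof.* In $V\otimes_{\mathbb R}\mathbb C$, subtract the multiplicity of $\sigma^\alpha\otimes\xi^a$ from that of $\sigma\otimes\xi^a$, and sum over $a\equiv c\pmod{11}$. The resulting function $\epsilon(c)$ on $(\mathbb Z/11)^\times$ is $j+108$ at $\pm1$, is $j-108$ at $\pm2$, and is $j$ elsewhere. For $V'$ the first two values are exchanged.

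An automorphism of $G$ replaces $\epsilon(c)$ by $\pm\epsilon(uc)$ for some unit $u$. To match the two functions, the sign must be $+$, and we need $u\equiv\pm2$ and $2u\equiv\pm1\pmod{11}$. This is impossible, so de Rham's theorem applies. ∎

For $g\ne1$, let $\rho_V(g)$ be the product of $\beta(\lambda)=(1+\lambda)/(1-\lambda)$ over the eigenvalues $\lambda$ of $g$ on $V$.

**Lemma 5.3.** *For $1\ne z\in C$ we have $\sum_{h\in I}\rho_V(h,z)=\sum_{h\in I}\rho_{V'}(h,z)$.*

*Proof.* We show that $\rho_{V_2}(h,z)=\rho_{V_2^\alpha}(h,z)$ for all $h$ when $109$ divides the order of $z$. We also show that $\rho_{V_1}(h,z)=\rho_{V_1^\alpha}(h,z)$ for all $h$ when $z$ has order $11$. In the first case the two sums agree term by term. In the second case $\rho_{V'}(h,z)=\rho_V(\alpha h,z)$, so again they agree.

Unless $h$ has order $5$ or $10$, it has the same eigenvalues on $\sigma$ and $\sigma^\alpha$. Since $\beta(-\lambda)=\beta(\lambda)^{-1}$, it suffices to treat order $5$. The eigenvalues of $h$ on $\sigma$ are then $\omega^{\pm1}$ for a primitive fifth root of unity $\omega$, and $\alpha$ replaces $\omega$ by $\omega^2$. We use
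$$\beta(\lambda^{-1})=-\beta(\lambda),\qquad\prod_{\mu^p=1}\beta(\lambda\mu)=\beta(\lambda^p)\quad(p\text{ odd}).$$

In the first case, the eigenvalues on $B_c$ are the numbers $\lambda\mu$. Here $\mu$ runs over the nontrivial $109$th roots of unity, and $\lambda$ takes two values, both nontrivial $55$th roots of unity. Each $\lambda$ contributes $\beta(\lambda^{109})/\beta(\lambda)=-1$, because $109\equiv-1\pmod{55}$. So $\rho_{B_c}(h,z)=1$ for every $\omega$.

In the second case put $y=\xi(z)$. Then
$$\prod_{a=1}^5\beta(\omega y^a)\beta(\omega^{-1}y^a)=-\prod_{a=1}^{10}\beta(\omega y^a)=-\frac{\beta(\omega^{11})}{\beta(\omega)}=-1,$$
again for every $\omega$. The remaining summand of $V_1$ is invariant under $\alpha$. ∎

### 5.3. The surgery from $X$ to $X'$

**Proposition 5.4.** *There is a trace from $X$ to $X'$ whose form $\theta$ has the following property. The form $\mathrm{pr}_*\theta$ over $\mathbb ZC$ is simple, and its class in $L^s_{4r}(\mathbb ZC)$ comes from $L_{4r}(\mathbb Z)$.*

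*Proof.* *Existence.* By obstruction theory, equivariant maps between free $G$-spheres of the same dimension are classified by their degrees. These degrees form one residue class modulo $|G|$.

The representations $V$ and $V'$ are isomorphic over $I$ and over $C$, hence over each Sylow subgroup $G_p$. So there is an equivariant map of degree one. It induces a homotopy equivalence $f:X'\to X$, and the lift of $f$ to $S(V')/G_p$ is homotopic to a diffeomorphism.

The smooth normal invariant of $f$ lies in $[X,\mathrm G/\mathrm O]$, which is a generalized cohomology group. Pullback to a cover of degree prime to $p$ is injective after localization at $p$, by the transfer [Ada78, Chapter 4]. So the normal invariant vanishes at every prime, and it is zero. Lemma 5.1(a) gives a smooth trace $T$. Put $\theta=\theta(T)$.

*Simplicity.* Let $\chi\ne1$ be a character of $C$. The modulus of the $\chi\circ\mathrm{pr}$-torsion of a space form is multiplicative under direct sums of representations [Mil66, §12]. It is unchanged by $\alpha$, since $\alpha$ fixes $\chi\circ\mathrm{pr}$. So it is the same for $X$ and $X'$.

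Now $\mathrm{Wh}(C)=(\mathbb ZC)^\times/\pm C$ [Oli88]. We have just seen that a unit representing $\mathrm{pr}_*\tau(f)$ has modulus one at every nontrivial character. At the trivial character it is $\pm1$. By Parseval's identity, the squares of its integer coefficients sum to $1$. So it lies in $\pm C$, and $\mathrm{pr}_*\theta$ is simple.

*The class.* Cap off the universal cover of $T$ with the unit discs of $V$ and $V'$. The fixed point formula for the signature [AB68] shows that the multisignature of $\theta$ at $g\ne1$ is $\pm(\rho_V(g)-\rho_{V'}(g))$, with a sign independent of $g$.

The multisignature of $\mathrm{pr}_*\theta$ at $z$ is the average of these values over $I\times\{z\}$. By Lemma 5.3 it vanishes for $z\ne1$. It therefore equals the multisignature of the form induced from the augmentation of $\theta$ over $\mathbb Z$. For cyclic groups of odd order, the multisignature is injective on $L^s_{4r}$ ([Wal99, §13A], [HT00, §10]). ∎

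## 6. Gluing manifolds from Boolean formulas

Let $\varphi$ be a conjunction of nonempty clauses in variables $x_1,\dots,x_v$, with at most three literals in each clause. This section proves the following.

**Proposition 6.1.** *From $\varphi$ one can compute a simplicial complex $K_\varphi$ in polynomial time, with the following property. If $\varphi$ has exactly one solution $s$, then $K_\varphi\cong X$ when $s_1=0$, and $K_\varphi\cong X'$ when $s_1=1$.*

For $U\subset\{1,\dots,v\}$ with $|U|\le3$, let $S_U\subset\{0,1\}^U$ be the set of assignments that satisfy all clauses whose variables lie in $U$. We may assume that every $S_U$ is nonempty and that $S_{\{1\}}=\{0,1\}$. Otherwise $\varphi$ is unsatisfiable or $s_1$ is known, and we output a fixed triangulation.

### 6.1. The group

Restriction of assignments gives homomorphisms $I^{S_{U'}}\to I^{S_U}$ for $U'\subset U$. Let $E$ be the colimit of this system. The construction relies on the fact that large powers of a superperfect group have short presentations; compare Bridson [Bri17].

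**Lemma 6.2.** *If $\varphi$ has exactly one solution $s$, then $I=I^{S_\emptyset}\to E$ is an isomorphism. Its inverse is evaluation at $s$.*

*Proof.* Let $A_i^\epsilon\subset E$ be generated by the functions in $I^{S_U}$ supported on $\{x_i=\epsilon\}$, for all $U\ni i$ with $|U|\le2$. A generator of $A_i^0$ and a generator of $A_i^1$ have disjoint supports in a common $I^{S_U}$ with $|U|\le3$. So these two subgroups commute.

Since $I$ is perfect, the factor of $I^{S_U}$ at $t\in S_U$ is an iterated commutator of the images of the factors of $I^{S_{\{i\}}}$ at $t_i$, for $i\in U$. Thus $E$ is generated by the groups $I^{S_{\{i\}}}$. Hence $E=A_i^0A_i^1$ for each $i$, and each $A_i^\epsilon$ is normal. It also follows that the factor at $t$ lies in $A_i^{t_i}$ for every $i\in U$.

For $t\in\{0,1\}^v$ put
$$R_t=\prod_iA_i^{1-t_i},\qquad E_t=[A_1^{t_1},[A_2^{t_2},\dots,A_v^{t_v}]\dots].$$
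Then $R_t$ centralizes $E_t$. Since $E$ is perfect, $E=\prod_tE_t$.

Modulo $R_t$, each $I^{S_U}$ has the same image as the constant functions. So $E=R_tI_0$, where $I_0$ is the image of $I^{S_\emptyset}$. If $t$ violates a clause, then some $I^{S_U}$ lies entirely in $R_t$. In that case $R_t=E$, and $E_t$ is central.

So $E$ is generated by $E_s$ and its centre, which makes $R_s$ central. Hence $E=[E,E]=I_0$. Finally, evaluation at $s$ is a left inverse of $I\to E$. ∎

### 6.2. The complex

Put $\Gamma_U=I^{S_U}\times C$. Each $t\in S_U$ gives an evaluation $\Gamma_U\to G$. Write $\mathbb ZG_t$ for the resulting coefficient ring. Fix a triangulation of the $3$-manifold $P=S(\sigma\otimes\xi)/G\subset X$.

**Lemma 6.3.** *There are finite connected simplicial $3$-complexes $Y_U$, with $Y_\emptyset=P$, such that the following hold for $U\ne\emptyset$.*

- *$Y_U$ contains $\partial Y_U=\bigcup_{U'\subsetneq U}Y_{U'}$ as a full subcomplex, and $Y_U\cap Y_{U'}=Y_{U\cap U'}$.*
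- *$\pi_1Y_U=\Gamma_U$, compatibly with the inclusions.*
- *For each $t\in S_U$, the complex $C_*(Y_U,\partial Y_U;\mathbb ZG_t)$ is acyclic, with zero torsion in $\mathrm{Wh}(G)$.*

*Proof.* This is a plus construction with coefficients; compare [Ye12]. We argue by induction on $|U|$. Put $B=\partial Y_U$ and $\Gamma=\Gamma_U$. Van Kampen's theorem gives a homomorphism $\pi_1B\to\Gamma$. Attach finitely many $1$-cells and $2$-cells to obtain $B'\supset B$ with $\pi_1B'=\Gamma$, realizing this homomorphism.

For $t\in S_U$, let $B_t\subset B'_t$ be the corresponding $G$-covers. By induction $B_t$ has the homology of $S^3$. The group $\pi_1B'_t$ is a power of $I$, so its $H_1$ and $H_2$ vanish. Hence $H_1(B'_t,B_t)=0$, and by Hopf's theorem $\pi_2B'$ maps onto $H_2(B'_t,B_t)$.

Choose a free $\mathbb Z\Gamma$-module $\mathcal F$ mapping onto $\pi_2B'$. We have shown that the complex
$$\mathcal F\to C_2(B',B)\to C_1(B',B)\to0\tag{5}$$
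is exact in degrees at most two with coefficients in $\mathbb ZG_t$. It is then split exact in these degrees. So it is exact there with coefficients in any $\mathbb ZG_t$-module.

Let $\Lambda$ be the image of $\mathbb Z\Gamma$ in $\prod_t\mathbb ZG_t$. There is an exact sequence
$$0\to\bigoplus_t\ker(\mathbb ZG_t\to\mathbb ZC)\to\Lambda\to\mathbb ZC\to0.$$
So (5) is also exact in degrees at most two over $\Lambda$. Thus $H_2(B',B;\Lambda)$ is finitely generated and stably free, and all its elements come from $\pi_2B'$. Wedge on $2$-spheres to make it free, and attach $3$-cells along a basis. The relative complex is now contractible over $\Lambda$, and hence over each $\mathbb ZG_t$.

Let $\tau_t\in\mathrm{Wh}(G)$ be its torsion over $\mathbb ZG_t$. All the $\tau_t$ have the same image $\bar\tau\in\mathrm{Wh}(C)$. Let $\iota_t:G\to\Gamma$ be the inclusion of the factor at $t$ together with $C$. Regard $\bar\tau$ as an element of $\mathrm{Wh}(G)$ and of $\mathrm{Wh}(\Gamma)$ by inclusion. Then
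$$\tau=\bar\tau+\sum_t(\iota_t)_*(\tau_t-\bar\tau)\in\mathrm{Wh}(\Gamma)$$
evaluates to $\tau_t$ for every $t$. Wedge on further $2$-spheres, and attach $3$-cells by an invertible matrix chosen to cancel $\tau$.

Finally, replace the pair by a simplicial pair of the same dimension and the same simple homotopy type relative to $B$ [Coh73, §7]. Subdivide the new simplices so that $B$ is full. ∎

The complex $Y_U$ depends only on the sets $S_{U'}$ with $U'\subset U$, where $U$ carries its natural order. There are finitely many possibilities, so all the pieces can be taken from a fixed table. Hence $Y=\bigcup_UY_U$ has $O(v^3)$ simplices and is computable in polynomial time.

By van Kampen's theorem $\pi_1Y=E\times C$. If $\varphi$ has exactly one solution, then Lemmas 6.2 and 6.3 and the additivity of torsion show that
$$P\hookrightarrow Y\ \text{ is a simple homotopy equivalence.}\tag{6}$$

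### 6.3. The manifold

*Proof of Proposition 6.1.* *Fixed data.* Choose a finite $2$-complex $L$ with $\pi_1L=G$. Choose a simplicial map $L\to Y_{\{1\}}$ that induces the inclusion $\iota_1:G\to\Gamma_{\{1\}}$ of the factor at $x_1=1$ together with $C$.

Embed $P\sqcup L$ in $\mathbb R^m$ by placing its vertices at integer points of the moment curve $i\mapsto(i,i^2,\dots,i^m)$. Fix disjoint regular neighbourhoods $O_P$ and $O_L$, triangulated with rational vertices.

The manifold $P$ is a $\mathbb Z/2$-homology sphere, so every vector bundle of rank $m-3$ over it is trivial. By general position, all PL embeddings of $P$ in $\mathbb R^m$ are isotopic. So we can identify $O_P$ with a tubular neighbourhood of $P$ in $X$. Write $X=X_0\cup O_P$, and extend the triangulation of $\partial O_P$ over $X_0$. None of these choices depends on $\varphi$.

*Thickening.* Let $Y'$ be the union of $Y$ with the simplicial mapping cylinder of $L\to Y_{\{1\}}$, subdivided so that $P\sqcup L$ is full. Place its other vertices at further integer points of the moment curve, at height $1$ in the half-space $\mathbb R^m\times[0,\infty)$. This embeds $Y'$, and $Y'$ meets the boundary exactly in $P\sqcup L$.

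Let $W$ be a regular neighbourhood of $Y'\cup O_P\cup O_L$ in the half-space, and put
$$\mathcal W=(X\times[0,1])\cup_{O_P\times\{1\}}W.$$
This is a cobordism from $X$ to $M=X_0\cup\overline{\partial W\setminus O_P}$, and $O_L\subset M$.

The orientation of $X$ orients $\mathcal W$ and $M$. The induced orientation of $O_L$ does not depend on $\varphi$, because $W$ is connected and has codimension zero in the half-space.

*Identifying $M$.* Suppose that $\varphi$ has exactly one solution $s$. The manifold $\mathcal W$ collapses to the interior polyhedron
$$\Sigma=(X\times\{\tfrac12\})\cup(P\times[\tfrac12,1])\cup Y.$$
By (6), the inclusion $X\to\mathcal W$ is a simple homotopy equivalence.

By regular neighbourhood theory $\mathcal W\setminus\Sigma\cong\partial\mathcal W\times[0,1)$ [RS72, Chapter 3]. The component containing $M$ is obtained from one side of $X\times\{\frac12\}$ by deleting a polyhedron of dimension at most four. So $M$ is connected and $\pi_1M\cong\pi_1\mathcal W$.

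By duality $\mathcal W$ is an $s$-cobordism, and hence a product. We obtain an orientation-preserving PL homeomorphism $M\cong X$. The resulting embedding $O_L\to X$ induces $\iota_1$ followed by evaluation at $s$. This is the identity of $G$ if $s_1=1$, and it is $G\to C\subset G$ if $s_1=0$.

*The surgery.* Let $\theta$ be the form from Proposition 5.4. Apply Wall's realization construction [Wal99, proof of Theorem 5.8], which does not need the form to be simple. It gives a fixed framed link of $(2r-1)$-spheres in the interior of $O_L$ whose handles have the based form $\theta$. Let $O_L'$ be the result of surgery on this link, with a fixed triangulation extending that of $\partial O_L$. Define
$$K_\varphi=\overline{M\setminus O_L}\ \cup\ O_L'.$$

Then $K_\varphi$ is the end of a trace on $X$, whose form is the image of $\theta$ under $\pi_1O_L\to G$. If $s_1=1$, this form is $\theta$, so $K_\varphi\cong X'$ by Lemma 5.1(c). If $s_1=0$, it is induced from $\mathrm{pr}_*\theta$, so $K_\varphi\cong X$ by Proposition 5.4 and Lemma 5.1(b).

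*Running time.* The simplices of $Y'\cup O_P\cup O_L$ are cut out by polynomially many rational hyperplanes of polynomial bit size. Since $m$ is fixed, their arrangement in a large box has polynomially many cells and is computable in polynomial time. Triangulate it barycentrically, and take $W$ to be a second derived neighbourhood.

This subdivides $\partial O_P$ and $\partial O_L$. Extend these subdivisions over the fixed complexes $X_0$ and $O_L'$ by coning their simplices in order of increasing dimension. Glue, and subdivide barycentrically to obtain a simplicial complex. No step requires a solution of $\varphi$. ∎

### 6.4. The reduction

We can now prove the last statement announced in the introduction.

*Proof of Theorem 1.1(3).* By Lemma 5.2, $X\not\cong X'$. Suppose that an algorithm as in the statement exists. Make its error probability exponentially small by repetition, and stop it whenever it exceeds its time bound.

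Valiant and Vazirani [VV86] give a randomized polynomial time transformation of formulas. It preserves unsatisfiability. With inverse polynomial probability it turns a satisfiable formula into one with exactly one solution. Adding variables for the gates makes all clauses have size at most three, without changing the number of solutions. Call the result $\varphi$.

Apply Proposition 6.1 with each variable of $\varphi$ in turn in the role of $x_1$. Run the assumed algorithm on the resulting complexes to obtain a candidate assignment. Accept if and only if this assignment satisfies $\varphi$.

An unsatisfiable formula is never accepted. A satisfiable one is accepted with inverse polynomial probability. Repetition places satisfiability in $\mathsf{RP}$. ∎

## 7. Comparison with earlier results

### 7.1. Dimension three

Kuperberg's algorithm [Kup18] is deterministic and keeps track of orientation, so for three-dimensional lens spaces it is stronger than ours. We take from it the idea of evaluating torsion numerically.

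Two features of his proof are special to that dimension. First, the torsion involves only one large determinant, so no division by an uncontrolled small number occurs. Second, the exponents can be recovered by solving quadratic equations. Lemma 3.4 and Proposition 3.3 replace these two steps, uniformly in the dimension.

Lackenby and Schleimer [LS22] show that recognizing elliptic $3$-manifolds lies in $\mathsf{NP}$. Their result needs no promise, but it uses a certificate.

### 7.2. Hardness

Some promise is necessary in high dimensions, since by Novikov's theorem no algorithm recognizes $S^m$ for $m\ge5$.

Kuperberg and Samperton [KS18] prove that it is $\mathsf{NP}$-complete to decide whether the group of a homology $3$-sphere has a nontrivial homomorphism to a fixed nonabelian finite simple group. Their instances range over infinitely many manifolds. In Theorem 1.1(3) there are only two manifolds, with the same finite fundamental group and the same homotopy type. The difficulty lies entirely in how they are triangulated.

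## 8. Conclusions and outlook

Assuming $\mathsf{NP}\neq\mathsf{RP}$, we have determined, in every sufficiently large dimension, whether the homeomorphism problem for spherical space forms is solvable in randomized polynomial time. For solvable groups, homology computations lead to enough lens space covers to determine the representation. For the icosahedral group, two representations can differ in a way that a triangulation conceals.

Two questions remain. The first is whether randomness can be removed. It enters only through Lemma 3.4, so a bound $\delta_k(j)\ge2^{-N^{O(1)}}$ would make both algorithms deterministic. We do not know such a bound.

The second concerns non-solvable groups in small dimensions. The number $899$ comes from our choice of the primes $11$ and $109$, and we have not tried to optimize it. It would be interesting to find the least dimension in which the problem is hard.
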